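\documentclass[reqno,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,geometry,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\eps}{\varepsilon}
\newcommand{\A}{\mathcal A}
\newcommand{\N}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\e}{\mathbf e}
\newcommand{\br}[1]{\langle #1\rangle}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[A short construction of entire Ginzburg--Landau solutions]{A short construction of entire Ginzburg--Landau solutions in $\R^4$ near minimal surfaces of finite total curvature}
\author{Claude}
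\date{Autonomous unpublished manuscript}

\begin{abstract}
Badran and del Pino proved that the self-dual magnetic Ginzburg--Landau equations in $\R^4$ have entire solutions concentrating on any complete, embedded, non-degenerate minimal surface of finite total curvature in $\R^3\times\{0\}$. We give a short proof, with the same rates and a weaker separation condition on parallel ends. The approximate solution is a global pull-back of the planar vortex, whose error has an exact two-term expression. The linear theory reduces to the Lax--Milgram theorem, and the nonlinear problem to one application of Schauder's fixed point theorem.
\end{abstract}

\maketitle

\section{Introduction}

We study the system
\begin{equation}\label{GL}
\begin{cases}
-\eps^2\Delta^Au=\frac12(1-|u|^2)u,\\
\eps^2d^*dA=\br{\nabla^Au,iu}
\end{cases}
\quad\text{in }\R^4,
\end{equation}
satisfied by critical points of the self-dual Ginzburg--Landau energy
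\[
\frac12\int|\nabla^Au|^2+\eps^2|dA|^2+\frac1{4\eps^2}(1-|u|^2)^2 .
\]
The unknowns are a complex function $u$ and a real one-form $A$, which we identify with a vector field. We write $\nabla^A=\nabla-iA$, $\Delta^A=\nabla^A\cdot\nabla^A$, and $\br{\cdot,\cdot}$ for the real inner product of $\C$.

In the plane, with $\eps=1$, the system has the degree one vortex solution \cite{JT,BC}
\[
U_0=(u_0,A_0),\qquad u_0(\tau)=f(|\tau|)e^{i\theta},\qquad A_0=a(|\tau|)\,d\theta=A_{01}d\tau_1+A_{02}d\tau_2,
\]
where $\tau=|\tau|e^{i\theta}$ and $f,a$ increase from $0$ to $1$. Badran and del Pino \cite{BdP} found solutions of \eqref{GL} that resemble a rescaled copy of $U_0$ on each normal plane of a minimal surface $M\subset\R^3\times\{0\}$. Their result is the codimension two counterpart of a theorem of del Pino, Kowalczyk and Wei \cite{dPKW} on the Allen--Cahn equation. Our aim is to give a simpler proof of it.

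\subsection*{Minimal surfaces of finite total curvature}
Let $M\subset\R^3$ be a connected, complete, embedded minimal surface of finite total curvature, with unit normal $\nu$ and shape operator $\A$. Put $x'=(x_1,x_2)$ and $r(x)=(4+|x'|^2)^{1/2}$. We use the following classical facts \cite{Os,JM,Sch}.

The surface is properly embedded, and is conformal to a compact Riemann surface $\overline M$ with points $p_1,\dots,p_m$ removed. The map $\nu$ extends smoothly to $\overline M$. The Weierstrass forms have double poles at the $p_k$. Hence a smooth conformal metric on $\overline M$ equals $q$ times the metric of $M$, where
\[
q\in C^\infty(\overline M),\qquad C^{-1}r^{-4}\le q\le Cr^{-4}.
\]
After a rotation, the ends $M_1,\dots,M_m$ are the graphs of functions $F_1<\dots<F_m$ with
\begin{equation}\label{ends}
F_k(x')=a_k\log|x'|+b_k+O(|x'|^{-1}),\qquad a_1\le\dots\le a_m,\qquad \sum_k a_k=0 .
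\end{equation}
This expansion can be differentiated, so $\A$ and its derivatives are $O(r^{-2})$. We orient $M$ so that $\nu(p_k)=(-1)^k\e_3$. Distinct ends are at positive distance from each other \cite{LR}, that is, $b_k<b_{k+1}$ if $a_k=a_{k+1}$.

The Jacobi operator is $J=\Delta_M+|\A|^2$. One calls $M$ \emph{non-degenerate} if every bounded solution of $J\xi=0$ has the form $\xi=\nu\cdot X$, where
\begin{equation}\label{killing}
X(x)=\mathbf v+c\,(-x_2,x_1,0),\qquad \mathbf v\in\R^3,\quad c\in\R .
\end{equation}

\subsection*{Main results}
From now on $M$ is non-degenerate and is identified with $M\times\{0\}$. Points near $M$ are written as $y+z_1\nu(y)+z_2\e_4$ with $y\in M$.

\begin{theorem}\label{thm1}
Suppose that $a_1<\dots<a_m$. There is $\delta>0$ such that, for every small $\eps>0$, there are a smooth solution $(u_\eps,A_\eps)$ of \eqref{GL} and a function $h_1\in C^\infty(M)$ with $\|h_1\|_\infty\le C\eps$ and
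\[
u_\eps=u_0(\tau)+O(\eps^2),\qquad A_\eps=\eps^{-1}A_{01}(\tau)\nu(y)+\eps^{-1}A_{02}(\tau)\e_4+O(\eps),
\]
uniformly for $y\in M$ and $|z|<\delta$, where $\tau=(z_1/\eps-h_1(y),z_2/\eps)$. Moreover $|u_\eps|\to1$ locally uniformly in $\R^4\setminus M$.
\end{theorem}

This is the case $\lambda=0$ of the next result, which allows parallel ends. Let $\lambda\in\R^m$ satisfy
\begin{equation}\label{lambda}
\sum_k\lambda_k=0,\qquad \lambda_{k+1}-\lambda_k>2\quad\text{whenever }a_k=a_{k+1}.
\end{equation}
Fix any $\ell>1$ such that $2\ell\le\lambda_{k+1}-\lambda_k$ whenever $a_k=a_{k+1}$. Lemma \ref{lem:h0} below gives a Jacobi field $h_0$, which vanishes if $\lambda=0$, with $h_0=(-1)^k\lambda_k\log|y'|+O(1)$ on $M_k$.

\begin{theorem}\label{thm2}
There is $\delta>0$, depending only on $M$, with the following property. For $\lambda,\ell$ as above and every small $\eps>0$, there are a smooth solution $(u_\eps,A_\eps)$ of \eqref{GL} and a function $h=h_0+h_1\in C^\infty(M)$ with $\|h_1\|_\infty\le C\eps$ and
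\begin{equation}\label{expansion}
u_\eps=u_0(\tau)+O(\eps^2),\qquad A_\eps=A_{01}(\tau)\big(\eps^{-1}\nu(y)-\nabla h_0\big)+\eps^{-1}A_{02}(\tau)\e_4+O(\eps),
\end{equation}
uniformly for
\begin{equation}\label{region}
y\in M,\qquad |z_1-\eps h_0(y)|<\delta+\eps\ell\log r(y),\qquad z_2\in\R .
\end{equation}
Here $\tau=(z_1/\eps-h(y),z_2/\eps)$, and $h_0$ is extended to be independent of $z$. The zero set of $u_\eps$ is exactly $\{y+\eps h(y)\nu(y):y\in M\}$, and $|u_\eps|\to1$ locally uniformly in $\R^4\setminus M$.
\end{theorem}

\begin{remark}
These are Theorems 1 and 2 of \cite{BdP}. There the $\lambda_k$ are ordered and the gap in \eqref{lambda} must exceed $4$. The displacement there has a second component, which is zero here.

For $\lambda\ne0$ we have stated the result in the form that corresponds to the construction in \cite[\S\S5.1, 5.2, 5.5]{BdP}. It differs from the printed statement in three respects.
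\begin{itemize}
\item We keep the bounded part of $h_0$, since $\log|y'|$ is in general not a Jacobi field.
\item We keep the tangential term $A_{01}\nabla h_0$. It is part of the form $A_{01}d\tau_1$ used in \cite{BdP}, and it is not $O(\eps)$.
\item We centre the tube on the displaced surface, since a displaced end can cross the fixed tube around a parallel end. If there are no parallel ends, one may take $\ell>\max|\lambda_k|$, and then \eqref{region} contains $\{|z|<\delta/2\}$.
\end{itemize}
\end{remark}

Pigati and Stern \cite{PS} showed that critical points of bounded energy on a closed manifold concentrate on stationary integral varifolds of codimension two. Solutions concentrating on a given compact non-degenerate submanifold were obtained by gluing in \cite{Br,BdP2}, in analogy with \cite{PR}. De Philippis and Pigati \cite{DP} obtained them by a variational method, which does not yield expansions such as \eqref{expansion}. Solutions vanishing on holomorphic curves of $\C^2$ come from a scalar equation \cite{Ba1}, but a non-flat surface in $\R^3$ is never holomorphic. The recent nonabelian construction \cite{Ba2} uses a single global correction in place of an inner--outer system, as we do, and keeps the projected inverse and the two contraction arguments. We know of no earlier proof of the theorems above other than that of \cite{BdP}. Section \ref{sec:outline} compares the two proofs and lists the ideas that we borrow.

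\section{Preliminaries}

Until the last step of the proof we dilate space by $1/\eps$, so that $\eps=1$ in \eqref{GL}. Pairs carry the product $(\phi,\omega)\cdot(\psi,\eta)=\br{\phi,\psi}+\omega\cdot\eta$.

\subsection{Gauge invariance and conservation laws}
For a pair $U=(u,A)$ with $u\in C^2$ and $A,dA\in C^1$, set
\[
S(U)=\begin{pmatrix}-\Delta^Au-\frac12(1-|u|^2)u\\ d^*dA-\br{\nabla^Au,iu}\end{pmatrix},\qquad
Y(U)=\begin{pmatrix}-i\nabla_4^Au\\ \frac12(1-|u|^2)\,dx_4\end{pmatrix}.
\]
We must solve $S(U)=0$. The infinitesimal gauge action and its adjoint are
\[
\Theta_U\gamma=(iu\gamma,d\gamma),\qquad \Theta_U^*(\phi,\omega)=d^*\omega+\br{\phi,iu}.
\]
For every $U$, every $\psi\in C_c^\infty(\R^4)$ and every continuous $b=b(x_1,x_2,x_3)$, we have
\begin{equation}\label{noether}
\int S(U)\cdot\Theta_U\psi=0,\qquad \int b\,Y(U)\cdot\Theta_U\psi=0 .
\end{equation}
The first identity expresses the gauge invariance of the energy. The second holds because $Y(U)\cdot\Theta_U\psi=\frac12\partial_4\big((1-|u|^2)\psi\big)$.

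For a vector field $X$ put $X_U=(\nabla_X^Au,\,dA(X,\cdot))$. The energy density and the stress tensor are
\[
e=\tfrac12\big(|\nabla^Au|^2+|dA|^2+\tfrac14(1-|u|^2)^2\big),\qquad T(X,X')=X_U\cdot X'_U-e\,X\cdot X' .
\]
From $[\nabla^A_j,\nabla^A_k]u=-i(dA)_{jk}u$ and $ddA=0$ one obtains the usual identity (see \cite{JT,PS})
\begin{equation}\label{stress}
\dv T(\cdot,X)=-S(U)\cdot X_U\qquad\text{for every Killing field }X.
\end{equation}

Let $\iota$ be the reflection $x_4\mapsto-x_4$. We call a pair $(\phi,\omega)$ \emph{even} if $\phi\circ\iota=\bar\phi$ and $\iota^*\omega=-\omega$. If $U$, $W$ and $\Phi$ are even, then so are $S(U)$, $Y(U)$ and $\Theta_U\Theta_W^*\Phi$.

\subsection{The linearised operator}
For $W=(u,A)$ and $\Phi=(\phi,\omega)$, expanding the products gives
\begin{equation}\label{taylor}
S(W+\Phi)+\Theta_{W+\Phi}\Theta_W^*\Phi=S(W)+L_W\Phi+N_0(\Phi),
\end{equation}
where
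\[
L_W\Phi=\begin{pmatrix}-\Delta^A\phi+\frac12(3|u|^2-1)\phi+2i\,\omega\cdot\nabla^Au\\ -\Delta\omega+|u|^2\omega-2\br{\nabla^Au,i\phi}\end{pmatrix}.
\]
The operator $L_W$ is symmetric, and $\Delta$ acts on the Cartesian components of $\omega$. The remainder $N_0$ is a sum of quadratic and cubic monomials in $\Phi$ and $\nabla\Phi$, with coefficients polynomial in $u,\bar u,A$.

\subsection{The planar vortex}
Let $D=\nabla^{A_0}$ and $B=\frac12(1-f^2)$. The vortex satisfies the first order equations
\begin{equation}\label{bogo}
D_1u_0=f',\qquad D_2u_0=if',\qquad dA_0=B\,d\tau_1\wedge d\tau_2 .
\end{equation}
It is smooth and bounded with all its derivatives. The radial functions $f'$ and $B$ and their derivatives are $O(e^{-\sigma|\tau|})$ for every $\sigma<1$; see \cite{JT}. Set
\[
V=(f',B\,d\tau_2),\qquad V'=(D_1D_1u_0,\partial_1B\,d\tau_2),\qquad c_0=\int_{\R^2}|V|^2 .
\]
Then $|V|^2$ is radial, and $V\cdot V'=\frac12\partial_1|V|^2$ is odd in $\tau_1$.

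Let $\mathsf L$ be the planar operator $L_{U_0}$ and $\mathsf Q$ its quadratic form. As in \cite{BdP}, we use the stability of the vortex \cite{St,GS}: \emph{the $L^2$ kernel of $\mathsf L$ is spanned by $V$ and $(if',-B\,d\tau_1)$, and $\mathsf Q(\Psi)\ge c\|\Psi\|_{L^2}^2$, with $c>0$, for all $\Psi\in H^1$ orthogonal to this kernel.} The second generator is orthogonal to every pair that is even with respect to $\tau_2\mapsto-\tau_2$. Hence, for even pairs $\Psi$ and real functions $v$ in $H^1(\R^2)$,
\begin{equation}\label{planar}
\mathsf Q(\Psi)+\frac1{c_0}\Big(\int\Psi\cdot V\Big)^2\ge c\int|\Psi|^2,\qquad \int|\nabla v|^2+f^2v^2\ge c\int v^2 .
\end{equation}
The second inequality follows from Poincar\'e's inequality, since $f\ge f(1)>0$ outside the unit disc.

\section{Outline of the proof}\label{sec:outline}

We keep the general plan of \cite{dPKW,BdP}: displace $M$ by a logarithmic Jacobi field, solve up to an error in the kernel of $J$, and remove that error by balancing. The steps are carried out as follows.

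\begin{itemize}
\item \emph{Approximation.} We take $W=(t,x_4)^*U_0$ for a function $t$ defined on all of $\R^3$. The error is given exactly by \eqref{exact}, in terms of $\Delta t$ and $|\nabla t|^2-1$. This replaces the expansion of $d^*d$ in Fermi coordinates, the improved approximation and the gluing to a pure gauge in \cite{BdP}. Evenness leaves only one translation mode, $V$.

\item \emph{Linear theory.} We add to $L_W$ the fibrewise projection $P$ onto $V$. The sum is coercive on even pairs in $H^1(\R^4)$, so Lax--Milgram inverts it. No orthogonality constraint, inner--outer system, Fourier transform or patching of local inverses is needed.

\item \emph{Nonlinear problem.} One application of Schauder's theorem gives the correction and the displacement together, without any Lipschitz estimate.

\item \emph{Removal of the added terms.} We write the projection term with $Y(W+\Phi)$ in place of $V=Y(W)$. By \eqref{noether}, the gauge-fixing term then vanishes by the maximum principle, independently of the balancing argument.
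\end{itemize}

Several of these devices are known. The gauge-fixing term in \eqref{taylor} is that of Brendle \cite{Br}. Adding a projection to remove a kernel goes back to E.~Schmidt. Section \ref{sec:linear} uses the IMS localisation formula and Agmon's weights \cite{Ag}. Schauder's theorem is used for gluing by Kapouleas \cite{Ka}, and the study of $J$ on $\overline M$ is standard \cite{PRos}. The pair $Y(U)$ is similar to the rotated translation modes used as test pairs in \cite{Ba1}. No result of \cite{BdP} or \cite{dPKW} is used below.

\section{Norms}

Fix $\mu$ with $1<\mu<\min\{\ell,2\}$. A small $\kappa>0$ will be chosen in Section \ref{sec:linear}, and we require that $\sigma:=\mu/\ell+2\kappa<1$. Constants may depend on $M,\lambda,\ell,\mu,\kappa$. They do not depend on $\eps$, which is always taken small, or on the parameter $g$ introduced below.

For a positive weight $\varpi$ on a Riemannian manifold, let
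\[
\|G\|_{C^k_\varpi}=\sup_p\ \varpi(p)^{-1}\|G\|_{C^{k,1/2}(B_1(p))}.
\]
We write $G=\cO(\varpi)$ if $\|G\|_{C^0_\varpi}\le C$ in the dilated space, or on the dilated surface $M_\eps=M/\eps$. At a point $x$ of the dilated space, $r$ means $r(\eps x)$. Functions on $M$ are also regarded as functions on $M_\eps$, but $\nabla_M$ and $\Delta_M$ always refer to $M$. Finally, $\|g\|_*$ denotes the $C^0_\varpi$ norm on $M$ itself with $\varpi=r^{-1-\mu}$. Comparing the two scales, we have
\begin{equation}\label{scales}
\|g\|_*\le1\quad\Longrightarrow\quad g=\cO(r^{-1-\mu})\quad\Longrightarrow\quad\|g\|_*\le C\eps^{-1/2}.
\end{equation}

\section{The approximate solution}

\subsection{The displacement}
Let $\cK$ be the finite-dimensional space of Jacobi fields that extend smoothly to $\overline M$, with the norm $\|\xi\|^2=\int_Mq\xi^2$. By non-degeneracy, each $\xi\in\cK$ equals $\nu\cdot X$ for some $X$ as in \eqref{killing} with $|\mathbf v|+|c|\le C\|\xi\|$. The next two results are proved in Sections \ref{sec:jacobi} and \ref{sec:lemmas}.

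\begin{proposition}\label{prop:J}
There are linear maps $g\mapsto h_1=\cH g$ and $g\mapsto\xi\in\cK$, defined for $\|g\|_*<\infty$, such that $Jh_1=g-q\xi$ and
\[
\|\xi\|+\sup_M\big(|h_1|+r|\nabla_Mh_1|\big)\le C\sup_M r^{1+\mu}|g|,\qquad \|\nabla_Mh_1\|_{C^1_{1/r}(M)}\le C\|g\|_* .
\]
Moreover $r|\nabla_Mh_1|\to0$ at infinity. On the set $\{\|g\|_*\le1\}$, the map $\cH$ is continuous from $C^0_{\rm loc}$ to $C^2_{\rm loc}$.
\end{proposition}

\begin{lemma}\label{lem:h0}
There is a Jacobi field $h_0$, linear in $\lambda$, with $\|\nabla_Mh_0\|_{C^1_{1/r}(M)}<\infty$, such that on each $M_k$ the function $h_0-(-1)^k\lambda_k\log|y'|$ is bounded and has gradient $o(1/r)$.
\end{lemma}

The parameter of the construction is a function $g$ with $\|g\|_*\le1$. We set $h_1=\cH g$ and $h=h_0+h_1$.

\subsection{The global approximation}
Let $\rho=\delta/\eps+\ell\log r$. The following lemma, proved in Section \ref{sec:lemmas}, extends the shifted normal coordinate to $\R^3$.

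\begin{lemma}\label{lem:t}
If $\delta=\delta(M)$ is small, then $(y,z)\mapsto x=y/\eps+z\nu(y)$ is a diffeomorphism from $\{|z-h_0(y)|<\rho(y)+2\delta/\eps\}\subset M\times\R$ onto an open set $\N\subset\R^3$. In $\N$ we have $\eps|z||\A|\le\frac12$ and $\frac12\le r(\eps x)/r(y)\le\frac32$. For each $g$ there is a function $t\colon\R^3\to\R$ such that:
\begin{enumerate}
\item $t=z-h(y)$ where $|z-h_0(y)|\le\rho(y)+\delta/\eps$, and $|t|>\rho+\dist(\cdot,\N)$ at all other points of $\R^3$;
\item $\|\nabla t\|_{C^{1,1/2}(\R^3)}\le C$ and $|t-t_0|\le C$, where $t_0$ is the function associated with $g=0$;
\item the map $h_1\mapsto t$ is continuous for the $C^2_{\rm loc}$ topologies.
\end{enumerate}
\end{lemma}

Put $\tau=(t,x_4)\colon\R^4\to\R^2$ and define the even pair
\[
W=(u,A)=\tau^*U_0=\big(u_0(\tau),\ A_{01}(\tau)\,dt+A_{02}(\tau)\,dx_4\big).
\]
Then $u$ is bounded in $C^{2,1/2}$, while $A$ and $dA=B\,dt\wedge dx_4$ are bounded in $C^{1,1/2}$. We keep the names $B,V,V'$ for the pull-backs by $\tau$. By \eqref{bogo}, for $X\perp\e_4$,
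\begin{equation}\label{YW}
Y(W)=V,\qquad X_W=(X\cdot\nabla t)\,V,\qquad e(W)=\tfrac12(1+|\nabla t|^2)|V|^2 .
\end{equation}
Corrections will be measured in the following norms, which do not depend on $g$:
\[
\|\Phi\|_k=\|\Phi\|_{C^k_w(\R^4)},\qquad w=r^{-\mu}e^{-\kappa|(t_0,x_4)|}.
\]
By Lemma \ref{lem:t}, the weight $w$ is comparable to $r^{-\mu}e^{-\kappa|\tau|}$ and tends to zero at infinity.

Fix a smooth $\zeta\colon\R\to[0,1]$ equal to $1$ on $(-\infty,-1]$ and to $0$ on $[0,\infty)$. Let $\chi=\zeta(|t|-\rho)$, a function independent of $x_4$. Since $e^{-\mu\rho/\ell}\le C\eps^3r^{-\mu}$, we have
\begin{equation}\label{tail}
e^{-\sigma|\tau|}\le C\eps^3r^{-\mu}e^{-2\kappa|\tau|}\qquad\text{where }|t|\ge\rho-1 .
\end{equation}
Near $\supp\chi$ we have $t=z-h(y)$, and we use $(y,t,x_4)$ as coordinates. Write $\br t=1+|t|$, so that $|z|\le C\br t\log r$. The volume element, relative to that of $M_\eps\times\R^2$, is
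\begin{equation}\label{jac}
\det(I-\eps z\A)=1-\tfrac12\eps^2z^2|\A|^2=1+O(\eps^2\br t^2).
\end{equation}
For a pair $G$ on $\R^4$, define
\[
\Pi G(y)=\frac1{c_0}\int\chi\,G\cdot V\,dt\,dx_4,\qquad PG=\chi\,(\Pi G)\,V .
\]
Because $V$ decays exponentially, $G=\cO(\br t^jr^{-p})$ implies $\Pi G=\cO(r^{-p})$.

\subsection{The size of the error}

\begin{lemma}\label{lem:error}
On all of $\R^4$,
\begin{equation}\label{exact}
S(W)=-(\Delta t)\,V-(|\nabla t|^2-1)\,V' .
\end{equation}
Consequently $\|S(W)\|_0\le C\eps^2$ and $\Pi S(W)=\eps^2Jh_1+\cO(\eps^3r^{-1-\mu})$.
\end{lemma}

\begin{proof}
Since $t$ does not depend on $x_4$, the chain rule gives
\begin{align*}
\Delta^Au&=(\Delta t)D_1u_0+|\nabla t|^2D_1D_1u_0+D_2D_2u_0,\\
d^*dA&=\partial_2B\,dt-\big(B\Delta t+|\nabla t|^2\partial_1B\big)dx_4 .
\end{align*}
The planar equations say that $\frac12(1-|u|^2)u=-D_1D_1u_0-D_2D_2u_0$ and that $\br{\nabla^Au,iu}=\partial_2B\,dt-\partial_1B\,dx_4$. This proves \eqref{exact}.

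In $\N$ the Euclidean metric is $\eps^{-2}|(I-\eps z\A)\,dy|^2+dz^2$, and by \eqref{jac}
\begin{equation}\label{lapz}
\Delta z=-\frac{\eps^2z|\A|^2}{1-\frac12\eps^2z^2|\A|^2}.
\end{equation}
Recall that $\A=O(r^{-2})$, that $\nabla_Mh$ is bounded in $C^1_{1/r}(M)$, and that $Jh_0=0$. Since $1+\mu<3$, we obtain on $\supp\chi$
\begin{align*}
\Delta t&=-\eps^2\big(Jh_1+t|\A|^2\big)+\cO(\eps^3\br t^3r^{-1-\mu}),\\
|\nabla t|^2-1&=\eps^2|\nabla_Mh|^2+\cO(\eps^3\br tr^{-1-\mu}).
\end{align*}
Here $Jh_1=g-q\xi=\cO(r^{-1-\mu})$ and $|\nabla_Mh|^2=\cO(r^{-2})$. Thus $S(W)=\cO(\eps^2w)$ on $\supp\chi$. Elsewhere the same bound follows from \eqref{tail} and Lemma \ref{lem:t}(2).

In the contribution to $\Pi S(W)$ of the terms of order $\eps^2$, we may replace $\chi$ by $1$, at the cost of $\cO(\eps^5r^{-2-\mu})$ by \eqref{tail}. The functions $t|V|^2$ and $V\cdot V'$ are odd in $t$, so only $\eps^2Jh_1$ remains.
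\end{proof}

\section{The fixed point problem}

We look for an even pair $\Phi$ such that $U=W+\Phi$ solves
\begin{equation}\label{modified}
S(U)+\Theta_U\Theta_W^*\Phi+\chi\,(\Pi\Phi)\,Y(U)=0 .
\end{equation}
Write $L=L_W$. By \eqref{taylor} and \eqref{YW}, this equation is
\[
(L+P)\Phi=-S(W)-N(\Phi),\qquad N(\Phi)=N_0(\Phi)+\chi\,(\Pi\Phi)\big(Y(W+\Phi)-Y(W)\big).
\]
Every term of $N$ is at least quadratic, so
\begin{equation}\label{N}
N(\Phi)=\cO(\eps^3r^{-\mu}w)\qquad\text{if }\|\Phi\|_2\le\eps^{3/2}.
\end{equation}
We need two facts about $L+P$. The first is proved in Section \ref{sec:linear}.

\begin{proposition}\label{prop:L}
For every even $G$ with $\|G\|_0<\infty$, there is a unique even solution of $(L+P)\Phi=G$ with $\|\Phi\|_2<\infty$. It satisfies $\|\Phi\|_2\le C\|G\|_0$.
\end{proposition}

\begin{lemma}\label{lem:proj}
If $\|\Phi\|_2\le1$, then $\Pi(L+P)\Phi=(1-\eps^2\Delta_M)\Pi\Phi+\cO(\eps r^{-1-\mu})$.
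\end{lemma}

\begin{proof}
We work on $\supp\chi$. Passing from $(y,z)$ to $(y,t)$ replaces $\eps\nabla_M$ by $\eps\nabla_M-\eps(\nabla_Mh)\partial_t$. By the form of the metric and \eqref{lapz},
\[
\Delta=\partial_t^2+\partial_4^2+\eps^2\Delta_M+\mathcal E,
\]
where $\mathcal E$ is a second order operator in $(\eps\nabla_M,\partial_t)$ with coefficients $\cO(\eps\br t/r)$. Likewise $\nabla t=\nu+\cO(\eps/r)$ and $\Delta t=\cO(\eps\br t/r)$. Let $\Phi^\perp=(\phi,(\omega\cdot\nu)\,d\tau_1+\omega_4\,d\tau_2)$ be the restriction of $\Phi$ to a normal plane. The only nonzero components of $V$ are the complex one and the one along $dx_4$, so
\[
V\cdot L\Phi=V\cdot\mathsf L\Phi^\perp-\eps^2\Delta_M(V\cdot\Phi)+V\cdot\cO(\eps\br tr^{-1-\mu}).
\]
Multiply by $\chi/c_0$ and integrate in $(t,x_4)$. In the first term, move $\mathsf L$ onto $\chi V$ and use $\mathsf LV=0$. In the second, take $\Delta_M$ out of the integral. Both operations leave only terms that contain derivatives of $\chi$, and these are $\cO(\eps^3r^{-2\mu})$ by \eqref{tail}. Hence $\Pi L\Phi=-\eps^2\Delta_M\Pi\Phi+\cO(\eps r^{-1-\mu})$. Finally, \eqref{tail} also gives $\Pi P\Phi=\Pi\Phi+\cO(\eps^3r^{-2\mu})$.
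\end{proof}

Consider the set
\[
\mathcal C=\big\{(g,\Phi):\ \|g\|_*\le1,\ \Phi\text{ even},\ \|\Phi\|_2\le\eps^{3/2}\big\}.
\]
It is convex, and it is compact in $C^0_{\rm loc}(M)\times C^2_{\rm loc}(\R^4)$ by Arzel\`a--Ascoli. Given $(g,\Phi)\in\mathcal C$, form $h_1,W,L,\Pi,P,N$ from $g$ and set
\[
\hat\Phi=-(L+P)^{-1}\big(S(W)+N(\Phi)\big),\qquad \hat g=Jh_1+\eps^{-2}(1-\eps^2\Delta_M)\Pi\hat\Phi .
\]
Proposition \ref{prop:L}, Lemma \ref{lem:error} and \eqref{N} give $\|\hat\Phi\|_2\le C\eps^2$. Then Lemmas \ref{lem:proj} and \ref{lem:error} and \eqref{N} give
\[
\eps^2\hat g=\eps^2Jh_1-\Pi S(W)-\Pi N(\Phi)+\cO(\eps^3r^{-1-\mu})=\cO(\eps^3r^{-1-\mu}).
\]
Thus $|\hat g|\le C\eps r^{-1-\mu}$, and $\|\hat g\|_*\le C\eps^{1/2}$ by \eqref{scales}. So $(\hat g,\hat\Phi)\in\mathcal C$.

This map is continuous. Indeed, let $(g_n,\Phi_n)\to(g,\Phi)$ in $\mathcal C$. The corresponding functions $h_1$ and $t$ converge in $C^2_{\rm loc}$. The $\hat\Phi_n$ lie in a compact subset of $C^2_{\rm loc}$. By dominated convergence in the fibre integrals, each of their limit points solves the equation that defines $\hat\Phi$. Uniqueness gives $\hat\Phi_n\to\hat\Phi$, and dominated convergence then gives $\hat g_n\to\hat g$.

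By the Schauder--Tychonoff theorem there is a fixed point $(g,\Phi)$. It solves \eqref{modified}. By the bounds above and Proposition \ref{prop:J},
\begin{equation}\label{bounds}
\|\Phi\|_2\le C\eps^2,\qquad |h_1|+r|\nabla_Mh_1|\le C\eps .
\end{equation}
Since $Jh_1=g-q\xi$, the equation $\hat g=g$ says that $\beta=\Pi\Phi$ satisfies
\begin{equation}\label{beta}
(1-\eps^2\Delta_M)\beta=\eps^2q\xi,\qquad\xi\in\cK .
\end{equation}

\section{Conclusion of the proof of Theorem \ref{thm2}}

\subsection{The gauge term vanishes}
Let $\gamma=\Theta_W^*\Phi$. Test \eqref{modified} against $\Theta_U\psi$ and use \eqref{noether} with $b=\chi\beta$. We find that
\[
-\Delta\gamma+|u+\phi|^2\gamma=0
\]
weakly in $\R^4$. Since $|\gamma|\le Cw\to0$ at infinity, the maximum principle gives $\gamma=0$. Therefore
\begin{equation}\label{forced}
S(U)=-\chi\beta\,Y(U).
\end{equation}

\subsection{The projection vanishes}
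We have $\Delta_M=q\Delta_{\overline M}$, and $q,\xi$ are smooth on $\overline M$. Hence $|\Delta_Mq|\le Cq$ and $|\Delta_M(q\xi)|\le Cq\|\xi\|$. By \eqref{beta},
\[
\big|(1-\eps^2\Delta_M)(\beta-\eps^2q\xi)\big|\le C\eps^4q\|\xi\|,\qquad\text{while}\quad(1-\eps^2\Delta_M)q\ge q/2 .
\]
Both $\beta$ and $q$ tend to zero at infinity, so the maximum principle yields
\begin{equation}\label{beta2}
|\beta-\eps^2q\xi|\le C\eps^4q\|\xi\| .
\end{equation}
In particular the integral in the next lemma converges absolutely. The lemma is proved in Section \ref{sec:lemmas}.

\begin{lemma}\label{lem:flux}
For every $X$ of the form \eqref{killing}, $\int_{\R^4}S(U)\cdot X_U=0$.
\end{lemma}

Write $\xi=\nu\cdot X_0$, with $X_0$ of the form \eqref{killing} and $|X_0|\le Cr\|\xi\|$, and take $X(x)=X_0(\eps x)$. Since $DX_0$ is skew, $X\cdot\nu=\xi(y)$ along each normal line. Hence $X\cdot\nabla t=\xi+O(\eps\|\xi\|)$ on $\supp\chi$. By \eqref{YW}, \eqref{bounds} and $rw\le Ce^{-\kappa|\tau|}$,
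\[
Y(U)\cdot X_U=\xi|V|^2+O\big(\eps\|\xi\|e^{-\kappa|\tau|}\big)\qquad\text{on }\supp\chi .
\]
Combining this with Lemma \ref{lem:flux}, \eqref{forced}, \eqref{beta2} and \eqref{jac}, we obtain
\[
0=\int_{\R^4}\chi\beta\,Y(U)\cdot X_U=c_0\int_Mq\xi^2+O(\eps)\|\xi\|^2=(c_0+O(\eps))\|\xi\|^2 .
\]
So $\xi=0$. Then $\beta=0$ by \eqref{beta2}, and $S(U)=0$.

\subsection{Smoothness and asymptotics}
Let $\gamma_1\in C^{2,1/2}_{\rm loc}(\R^4)$ be any solution of $\Delta\gamma_1=-\dv(A+\omega)$. The gauge transform of $U$ by $\gamma_1$ has a divergence-free potential. It therefore solves a semilinear elliptic system, and is smooth. Choose a smooth $\gamma_2$ with $\|\gamma_1-\gamma_2\|_{C^1(\R^4)}\le\eps^2$. Transforming $U$ by $\gamma_1-\gamma_2$ gives a smooth solution $(\tilde u,\tilde A)$ with
\begin{equation}\label{global}
\|\tilde u-u\|_{C^1(\R^4)}+\|\tilde A-A\|_{L^\infty(\R^4)}\le C\eps^2 .
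\end{equation}
Then $u_\eps=\tilde u(\cdot/\eps)$ and $A_\eps=\eps^{-1}\tilde A(\cdot/\eps)$ solve \eqref{GL}. In the region \eqref{region} we have $t=z_1/\eps-h(y)$. So \eqref{expansion} follows from \eqref{global}, the definition of $W$, and $|\nabla_Mh_1|\le C\eps$. On a compact subset of $\R^4\setminus M$, Lemma \ref{lem:t}(1) gives $|\tau|\ge c/\eps$, and so $|u_\eps|\to1$ there.

By \eqref{global}, the zeros of $\tilde u$ satisfy $|\tau|\le C\eps^2$. The differential of $u_0$ at $0$ is invertible, so each normal plane contains exactly one such zero. It depends smoothly on $y$ by the implicit function theorem. It lies in $\{x_4=0\}$, because $|\tilde u|$ is even in $x_4$. We finally replace $h(y)$ by the $z$-coordinate of this zero. The new function is smooth and differs from the old one by $O(\eps^2)$, so \eqref{expansion} and $\|h_1\|_\infty\le C\eps$ still hold. This proves Theorem \ref{thm2}, and with it Theorem \ref{thm1}. \qed

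\section{Invertibility theory for $L+P$}\label{sec:linear}

Here we prove Proposition \ref{prop:L}. Let $\mathfrak a$ be the bilinear form of $L+P$ on even pairs in $H^1(\R^4)$, and let $Q$ be the quadratic form of $L$. The coefficients of $L$ are bounded, and $P$ is bounded on $L^2$. Hence $\mathfrak a$ is bounded and
\begin{equation}\label{garding}
\mathfrak a(\Phi,\Phi)\ge\tfrac12\|\nabla\Phi\|_{L^2}^2-C\|\Phi\|_{L^2}^2 .
\end{equation}

\subsection{Coercivity}
Choose functions $\zeta_1,\zeta_2$ of $t$ with $\zeta_1^2+\zeta_2^2=1$ and $|\nabla\zeta_j|^2\le C\eps$, such that $\zeta_1=1$ for $|t|\le\eps^{-1/2}$ and $\zeta_1=0$ for $|t|\ge2\eps^{-1/2}$. Put $\Phi_j=\zeta_j\Phi$. Then
\[
Q(\Phi)=Q(\Phi_1)+Q(\Phi_2)-\int\big(|\nabla\zeta_1|^2+|\nabla\zeta_2|^2\big)|\Phi|^2 .
\]
On $\supp\zeta_2$ both $1-|u|$ and $\nabla^Au$ are small, so $Q(\Phi_2)\ge\frac12\|\Phi_2\|_{L^2}^2$.

On $\supp\zeta_1$ we have $\chi=1$ and $\nabla t=\nu+O(\eps)$, and the factor \eqref{jac} is $1+O(\eps)$. Split $\Phi_1$ into its restriction $\Phi_1^\perp$ to the normal planes and the part $\omega^\top$ of its one-form tangent to $M$. This splitting is constant along each normal plane. Discarding the squares of the tangential covariant derivatives, we get
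\[
Q(\Phi_1)\ge\int_{M_\eps}\Big(\mathsf Q(\Phi_1^\perp)+\int_{\R^2}|\nabla_\tau\omega^\top|^2+f^2|\omega^\top|^2\Big)-C\eps\|\Phi\|_{H^1}^2 .
\]
By \eqref{jac}, the decay of $V$ and the Cauchy--Schwarz inequality on each plane,
\[
\int P\Phi\cdot\Phi\ge\frac1{c_0}\int_{M_\eps}\Big(\int_{\R^2}\Phi_1^\perp\cdot V\Big)^2-C\eps\|\Phi\|_{L^2}^2 .
\]
Add these inequalities and apply \eqref{planar} on each plane. The result is $\mathfrak a(\Phi,\Phi)\ge c\|\Phi\|_{L^2}^2-C\eps\|\Phi\|_{H^1}^2$. Adding a small multiple of \eqref{garding}, we conclude that
\[
\mathfrak a(\Phi,\Phi)\ge c\|\Phi\|_{H^1}^2 .
\]

\subsection{Existence and weighted estimates}
For $p\in\R^4$ let $\vartheta=-\kappa_0\dist(\cdot,\{p,\iota p\})$, with $0<\kappa_0\le\frac14$. The form $\mathfrak a(e^{-\vartheta}\Psi,e^\vartheta\Psi')$ differs from $\mathfrak a(\Psi,\Psi')$ by at most $C\kappa_0\|\Psi\|_{H^1}\|\Psi'\|_{H^1}$. For the part coming from $L$, this holds because $|\nabla\vartheta|\le\kappa_0$. For $P$, the difference is given on each normal plane by an integral kernel bounded by
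\[
C\,|V(\tau)|\,|V(\tau')|\,\big(e^{\kappa_0|\tau-\tau'|}-1\big),
\]
whose $L^2$ norm is $O(\kappa_0)$. Fix $\kappa_0$ so small that the new form is still coercive. This choice does not depend on $p,\eps,g$ or $\kappa$.

Let $G$ be even and bounded, so that $e^\vartheta G\in L^2$. By Lax--Milgram, there is a unique even weak solution of $(L+P)\Phi=G$ with $e^\vartheta\Phi\in H^1$, and
\[
\|e^\vartheta\Phi\|_{H^1}\le C\|e^\vartheta G\|_{L^2}.
\]
Even test pairs suffice here, because $L+P$ preserves evenness. The condition $e^\vartheta\Phi\in H^1$ does not depend on $p$, so neither does $\Phi$. It holds whenever $\|\Phi\|_2<\infty$, which proves uniqueness.

The Lipschitz constant of $\log w$ is at most $C(\kappa+\eps)$, with $C$ independent of $\kappa$. We now fix $\kappa$ so that it is at most $\kappa_0/2$. Then $\|e^\vartheta G\|_{L^2}\le Cw(p)\|G\|_0$, and therefore
\[
\|\Phi\|_{L^2(B_1(p))}\le Cw(p)\|G\|_0\qquad\text{for all }p\in\R^4.
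\]

\subsection{H\"older estimates}
By Minkowski's inequality and the decay of $V$, the operator $P$ is bounded in the norm $\sup_pw(p)^{-1}\|\cdot\|_{Z(B_1(p))}$ for each of $Z=L^2,L^8,C^{0,1/2}$. The operator $L$ is $-\Delta$ plus lower order terms whose coefficients are bounded in $C^{0,1/2}$. Apply the interior $W^{2,2}$, $W^{2,8}$ and Schauder estimates in turn to $L\Phi=G-P\Phi$, using the embeddings $W^{2,2}\subset L^8$ and $W^{2,8}\subset C^{1,1/2}$ on balls of $\R^4$. This gives $\|\Phi\|_2\le C\|G\|_0$. \qed

\section{Invertibility theory for $J$}\label{sec:jacobi}

Here we prove Proposition \ref{prop:J}. We have $J=q\overline J$, where $\overline J=\Delta_{\overline M}+|d\nu|^2_{\overline M}$ is a self-adjoint operator on $\overline M$ with smooth coefficients and kernel $\cK$.

Let $K=\sup r^{1+\mu}|g|$. Then $|g/q|\le CKr^{3-\mu}$, and $1/r$ is comparable to the distance to the punctures. So $\|g/q\|_{L^p(\overline M)}\le CK$ for a fixed $p$ with $1<p<2/(3-\mu)$. Define $\xi\in\cK$ by
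\begin{equation}\label{xi}
\int_Mq\,\xi\xi'=\int_Mg\,\xi'\qquad\text{for all }\xi'\in\cK .
\end{equation}
By the Fredholm alternative, there is a unique $h_1\in W^{2,p}(\overline M)\subset C^0(\overline M)$ orthogonal to $\cK$ with $\overline Jh_1=g/q-\xi$. It satisfies $\|\xi\|+\|h_1\|_\infty\le CK$.

It follows that $|\Delta_Mh_1|\le CKr^{-1-\mu}$. For $y$ far out on an end, the gradient estimate on the disc $\mathcal D\subset M$ of centre $y$ and radius $r(y)/4$ gives
\[
r|\nabla_Mh_1|(y)\le C\operatorname{osc}_{\mathcal D}h_1+CKr^{1-\mu}.
\]
The right side is at most $CK$. It tends to zero at infinity, since $h_1$ is continuous at the punctures. On the remaining compact set we use discs of fixed radius. Schauder estimates for $h_1-h_1(y)$ on $B_2(y)$ now bound $\nabla_Mh_1$ in $C^1_{1/r}(M)$.

Finally, if $\|g_n\|_*\le1$ and $g_n\to g$ locally uniformly, then $g_n/q\to g/q$ in $L^p(\overline M)$. Thus $\cH g_n\to\cH g$ uniformly, and in $C^2_{\rm loc}$ by the H\"older bounds. \qed

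\section{Proofs of Lemmas \ref{lem:h0}, \ref{lem:t} and \ref{lem:flux}}\label{sec:lemmas}

\subsection{Proof of Lemma \ref{lem:h0}}
The argument is that of \cite{dPKW,BdP}. Let $\psi$ be smooth, linear in $\lambda$, and equal to $(-1)^k\lambda_k\log|y'|$ far out on $M_k$. By \eqref{ends}, $J\psi$ and its gradient are $O(r^{-4}\log r)$, so $\|J\psi\|_*<\infty$. Let $\xi'=\nu\cdot X\in\cK$. Then $|\nabla_M\xi'|=O(r^{-2})$, and \eqref{ends} gives $\xi'(p_k)=(-1)^k\mathbf v\cdot\e_3$. By Green's formula,
\[
\int_M\xi'J\psi=2\pi\sum_k(-1)^k\lambda_k\,\xi'(p_k)=2\pi(\mathbf v\cdot\e_3)\sum_k\lambda_k=0 .
\]
So \eqref{xi} gives $\xi=0$ for $g=J\psi$. By Proposition \ref{prop:J}, the function $h_0=\psi-\cH(J\psi)$ has the stated properties. \qed

\subsection{Proof of Lemma \ref{lem:t}}
We first work in undilated variables, with $Z=\eps z$ and $x=y+Z\nu(y)$. The tube is $|Z-\eps h_0|<3\delta+\eps\ell\log r(y)$. For small $\delta$ and $\eps$, it satisfies $|Z||\A|\le\frac12$ and $|Z|\le\log r(y)\le r(y)/2$. Thus the map is a local diffeomorphism, and $\frac12\le r(x)/r(y)\le\frac32$.

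Each end has slope $O(r^{-1})$ and curvature $O(r^{-2})$. Hence, for $R_1=R_1(M)$ large, the map is injective on the part of the tube over $M_k\cap\{r\ge R_1\}$. There $x_3=F_k(x')+(-1)^kZ+O(r^{-2}\log r)$, so
\[
|x_3-F_k(x')-\eps\lambda_k\log r(x)|\le3\delta+\eps\ell\log r(x)+C_M/R_1+C\eps .
\]
On the other hand, by \eqref{ends} and the choice of $\ell$, there is $c_M>0$ such that
\[
F_{k+1}-F_k+\eps(\lambda_{k+1}-\lambda_k)\log r\ge c_M+2\eps\ell\log r\qquad\text{for }r\ge R_1/2 .
\]
Here $C_M$ and $c_M$ depend only on $M$. So the parts over different ends have disjoint images, if $R_1$ is large and $\delta,\eps$ are small. Any other two points with the same image would both lie over $M\cap\{r\le3R_1\}$. For small $\delta$, the tubular neighbourhood theorem excludes this.

We return to dilated variables and put $s=z-h_0(y)$ in $\N$. The surface $\{s=0\}$ is connected and properly embedded. It divides $\R^3$ into two components, so the sign of $s$ extends to $\R^3$. Using this sign, extend $s$ by
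\[
s=\pm\big(\rho+2\delta/\eps+\dist(\cdot,\N)\big)\qquad\text{outside }\N .
\]
In $\N$ we have $|\nabla s|\le2$ and $|\rho(x)-\rho(y)|\le C$. Hence the extension has bounded jumps across $\partial\N$, and its oscillation on unit balls is bounded. Let $\tilde s$ be its convolution with a fixed mollifier supported in the unit ball. Then $\tilde s-s$ is bounded, and so is each derivative of $\tilde s$ of positive order. Define
\[
t=\eta\,(s-h_1)+(1-\eta)\,\tilde s,\qquad \eta=\zeta\big(|s|-\rho(y)-\tfrac{3\delta}{2\eps}\big),
\]
with $\eta=0$ outside $\N$. Then $|t-s|\le C$, which gives (1). The function $t-\tilde s=\eta(s-\tilde s-h_1)$ is bounded in $C^{2,1/2}$, and $t=t_0-\eta h_1$. This gives (2) and (3). \qed

\subsection{Proof of Lemma \ref{lem:flux}}
In this proof $\eps$ is fixed, and constants may depend on it. Let $R=|x'|$, and let $\e_R,\e_\theta$ be the horizontal polar frame. We call a function \emph{negligible} if its $L^\infty$ and $L^1$ norms on the plane $\{x'\}\times\R^2$ are $o(1/R)$ as $R\to\infty$, uniformly in $x'/R$. Since $\N\subset\{|x_3|\le C\log r\}$, Lemma \ref{lem:t} gives $|t_0|\ge c|x_3|-C\log r$. So $w$ decays exponentially on these planes, with integral $O(R^{-\mu}\log R)$. Thus $w$ is negligible.

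Put $\alpha_k=a_k/\eps+\lambda_k$, so that $\sum_k\alpha_k=0$. By \eqref{ends}, Lemma \ref{lem:h0} and $|\nabla_Mh_1|=o(1/r)$, on the part of $\{|t|\le\rho\}$ over $M_k$ we have
\[
\nabla t=(-1)^k\Big(\e_3-\frac{\alpha_k}R\,\e_R\Big)+o(1/R).
\]
For large $R$, the vertical line over $x'$ therefore meets $\{|t|\le\rho\}$ in $m$ intervals $I_k$, and $t$ maps each of them monotonically onto $[-\rho,\rho]$. Changing variables from $x_3$ to $t$ and using \eqref{tail},
\[
\int_{I_k\times\R}|V|^2\,dx_3\,dx_4=c_0+o(1/R).
\]
By \eqref{YW} and \eqref{bounds}, the following hold on $I_k\times\R$ up to negligible terms:
\[
(\e_R)_U=-(-1)^k\frac{\alpha_k}RV,\qquad(\e_\theta)_U=0,\qquad(\e_3)_U=(-1)^kV,\qquad e(U)=|V|^2 .
\]
Outside these strips all four quantities are $O(w)$, by \eqref{tail}. Integrating over $\{x'\}\times\R^2$, we obtain
\begin{gather*}
\int T(\e_R,\e_R)=-mc_0+o(R^{-1}),\qquad \int T(\e_R,\e_\theta)=o(R^{-2}),\\
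\int T(\e_R,\e_3)=-\frac{c_0}R\sum_k\alpha_k+o(R^{-1})=o(R^{-1}).
\end{gather*}
Now $X=(\mathbf v\cdot\e_R)\e_R+O(R)\e_\theta+(\mathbf v\cdot\e_3)\e_3$. By \eqref{stress} and the divergence theorem,
\[
\int_{\{|x'|<R\}}S(U)\cdot X_U=-\int_{\{|x'|=R\}}T(\e_R,X)=mc_0R\int_0^{2\pi}\mathbf v\cdot\e_R\,d\theta+o(1)=o(1).
\]
Letting $R\to\infty$ completes the proof. \qed

\end{document}
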